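# The capacity region, within a constant, of every two-hop Gaussian interference network with a missing link

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohajer, Diggavi, Fragouli and Tse approximated the capacity region of the two-user, two-relay, two-hop Gaussian network when one link is missing in *each* hop. We show that a single missing link suffices. If any one of the eight gains is zero, an explicit polygon is within 5 bits per user of the capacity region, for all values of the other seven gains. For their two networks we also reduce the gaps from (7/4, 7/4) and (1, 3/2) to (1, 1) and (1/2, 1). Finally, we show that no formula of this type exists for the fully connected network.

## 1. Model and results

A *hop* is the real channel
$$Y_1=h_{11}X_1+h_{12}X_2+Z_1,\qquad Y_2=h_{21}X_1+h_{22}X_2+Z_2,$$
with unit power constraints and independent standard Gaussian noises. Put $a=h_{11}^2$, $b=h_{22}^2$, $c=h_{12}^2$, $d=h_{21}^2$.

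The network has two hops. Relay $i$ is receiver $i$ of the first hop and transmitter $i$ of the second. Source $i$ sends an independent message $W_i$ to destination $i$ at rate $R_i$. An outer bound is *within* $(\delta_1,\delta_2)$ of capacity if $((R_1-\delta_1)^+,(R_2-\delta_2)^+)$ is achievable for each of its points.

Suppose one gain is zero. After relabelling users and relays, it is the gain $h_{21}$ of one hop. Call this hop the **Z hop**, and mark its quantities with primes, so that $d'=0$. The other hop, the **X hop**, is arbitrary. The network is **ZX** if the Z hop comes first and **XZ** otherwise. The **ZZ** and **ZS** networks are the ZX networks with $d=0$ and $c=0$, respectively.

### Previous results

- Mohajer et al. [1] introduced lattice-based interference neutralization. They gave outer bounds within $(7/4,7/4)$ of capacity for ZZ and $(1,3/2)$ for ZS. (The figure $\frac14\log12$ at the end of their Appendix B does not follow from the region displayed there, whose individual bounds already lose $3/2$.)
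- Wang and Tse [2] obtained gaps of 6.5 and 2 bits for the complex one-hop interference channel with noiseless, orthogonal links between the transmitters and between the receivers, respectively.
- For generic gains, the degrees of freedom of every layered two-unicast topology are known [3].
- The fully connected network has 2 degrees of freedom for almost all gains [4, 5]. With real gains and linear relays it generically has $4/3$ [6].

I know of no earlier constant-gap result for general ZX or XZ networks, and of no improvement of the gaps in [1].

### New results

Logarithms are binary. Let $C(x)=\frac12\log(1+x)$ and $\Sigma=R_1+R_2$. For a hop, define
$$\begin{aligned}
&A=C(a),&&B=C(b),&&\Gamma=C(c),&&\Delta=C(d),\\
&N_1=C(a+c),&&N_2=C(b+d),&&M_1=C(a+d),&&M_2=C(b+c),\\
&P_1=C(\tfrac a{1+d}),&&P_2=C(\tfrac b{1+c}),&&E_1=C(c+\tfrac a{1+d}),&&E_2=C(d+\tfrac b{1+c}),
\end{aligned}$$
and $D=C(a+c+b+ab)$. Define $\bar N_1,\bar D,\bar N_2$ by replacing $a+c$ with $(\sqrt a+\sqrt c)^2$ and $b+d$ with $(\sqrt b+\sqrt d)^2$. A bar adds at most $1/2$.

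Let $\mathcal P$ be the set of nonnegative pairs satisfying
$$\begin{aligned}
\Sigma&\le D', &&(1)\\
\Sigma&\le N_1'+P_2'+\Gamma, &&(2)\\
\Sigma&\le N_2+P_1, &&(3)\\
\Sigma&\le N_1+P_2+\Gamma', &&(4)\\
\Sigma&\le E_1+E_2+\Gamma', &&(5)\\
\Sigma+R_1&\le N_1+P_1+E_2+\Gamma', &&(6)\\
\Sigma+R_2&\le N_2+P_2+E_1+\Gamma', &&(7)
\end{aligned}$$
together with, for ZX,
$$R_1\le\min(A,A'),\quad R_2\le\min(N_2,M_2',B+\Gamma',B'+\Delta),\quad \Sigma\le\min(B+N_1',B'+M_1),\tag{8}$$
or, for XZ,
$$R_2\le\min(B,B'),\quad R_1\le\min(N_1',M_1,A+\Gamma',A'+\Delta),\quad \Sigma\le\min(A+M_2',A'+N_2).\tag{9}$$
Define $\mathcal O$ by the same inequalities, with $\bar N_2$ in place of $N_2$ for ZX, and with $\bar N_1',\bar D'$ in place of $N_1',D'$ for XZ.

**Theorem 1.** For every ZX or XZ network, $\mathcal O$ contains the capacity region and is within $(5,5)$ of it.

**Theorem 2.** The region $\mathcal O$ is within $(1,1)$ of capacity for ZZ, and within $(1/2,1)$ for ZS.

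For a fully connected hop, call $h_{11}h_{22}/(h_{12}h_{21})$ its *cross-ratio*. Let $C_\Sigma(t)$ be the sum capacity when all eight gains are multiplied by $t$.

**Theorem 3.** If all gains are nonzero and the two cross-ratios are distinct rational numbers, then
$$\limsup_{t\to\infty}C_\Sigma(t)/\log t<2.$$

**Corollary 4.** Consider finitely many inequalities $\alpha_kR_1+\beta_kR_2\le f_k$, with constants $\alpha_k,\beta_k\ge0$. Suppose each $f_k$ is a linear combination of logarithms of polynomials in the eight gains, each polynomial being positive for positive gains. No such system describes the capacity region within a constant for all positive gains.

The bound $\mathcal O$ has this form, so the missing link in Theorem 1 cannot be dispensed with. The constant 5 is not optimized.

The scheme uses neutralization [1], Han–Kobayashi splitting with noise-level private power [7, 8], and compute-and-forward [9]. The new step is a code for a fully connected hop in which one receiver computes a prescribed linear function while the other decodes jointly, with no arithmetic condition on the gains.

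### Elementary relations

The following are checked by exponentiating:
$$\begin{gathered}
A\le N_1\le A+\Gamma,\qquad P_1\le A\le M_1=\Delta+P_1,\\
\max(P_1,\Gamma)\le E_1\le\min(N_1,\Gamma+P_1),\qquad N_1\le E_1+\Delta,\qquad N_1+P_1\le E_1+A.
\end{gathered}$$
Their mirror images under $1\leftrightarrow2$, $A\leftrightarrow B$, $\Gamma\leftrightarrow\Delta$ also hold. In addition,
$$M_2-B=C(\tfrac c{1+b}),\qquad D-B=C(a+\tfrac c{1+b})\le N_1,\qquad D-A\le M_2,\qquad N_1+P_2\le D.$$
We use these relations without further comment.

## 2. The outer bound

The genie arguments here build on [1, 2, 8]. Signals are $n$-vectors, and $\lesssim$ hides $o(n)$. Let $\tilde h$ be differential entropy minus $\frac n2\log2\pi e$ for each vector in its argument. In each hop put
$$K_1=h_{11}X_1+Z_1,\quad K_2=h_{22}X_2+Z_2,\quad S_1=h_{21}X_1+Z_2,\quad S_2=h_{12}X_2+Z_1,$$
and let $Q=S_2'$. Upper bounds on $\tilde h$ come from the Gaussian maximum-entropy bound and linear estimation.

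### Bounds (1), (2), (8) and (9)

Let $O$ be a list of signals whose additive noises are distinct. Give a decoder $O$, all other noise vectors and, for a single-rate bound, the other message. If it can decode, Fano's inequality bounds $n$ times the rate by $\tilde h(O)+o(n)$. This is because, given the messages and the other noises, $O$ retains the entropy of its own noises.

The last column of the table lists what the decoder reconstructs, in order. Once it has both relay observations, it can simulate the second hop.

| Network | Bound | $O$ | Reconstruction |
|---|---|---|---|
| both | (1) | $Y_1',Y_2'$ | |
| ZX | $R_1\le A'$ | $K_1'$ | $Y_1',Y_2'$ |
| ZX | $R_1\le A$ | $K_1$ | $Y_2',X_2,Y_1$ |
| ZX | $R_2\le\bar N_2$ | $Y_2$ | |
| ZX | $R_2\le M_2'$ | $Q,Y_2'$ | $Y_1'$ |
| ZX | $R_2\le B+\Gamma'$ | $K_2,Q$ | $Y_1',X_1,Y_2$ |
| ZX | $R_2\le B'+\Delta$ | $Y_2',S_1$ | $X_2,Y_2$ |
| ZX | $\Sigma\le B+N_1'$ | $K_2,Y_1'$ | $X_1,Y_2,W_2,Y_2',X_2,Y_1$ |
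| ZX | $\Sigma\le B'+M_1$ | $Y_2',K_1,S_1$ | $X_2,Y_1,Y_2$ |
| XZ | $R_2\le B'$ | $Y_2'$ | |
| XZ | $R_2\le B$ | $K_2$ | $Y_2,X_2',Y_2'$ |
| XZ | $R_1\le\bar N_1'$ | $Y_1'$ | |
| XZ | $R_1\le M_1$ | $K_1,S_1$ | $Y_1,Y_2$ |
| XZ | $R_1\le A+\Gamma'$ | $K_1,Q$ | $Y_1,X_1',Y_1'$ |
| XZ | $R_1\le A'+\Delta$ | $K_1',S_1$ | $Y_2,X_2',Y_1'$ |
| XZ | $\Sigma\le A+M_2'$ | $K_1,Q,Y_2'$ | $W_2,Y_1,X_1',Y_1'$ |
| XZ | $\Sigma\le A'+N_2$ | $K_1',Y_2$ | $X_2',Y_1',Y_2'$ |

For (2), take $O=(Y_1',S_2,Y_2')$. The pair $(Y_1',S_2)$ determines $W_1$ with vanishing error: through $X_1$ and $Y_1$ in ZX, and directly in XZ. Together with $W_1$ it determines $X_1'$, and hence $Q$. Therefore
$$\tilde h(Y_2'|Y_1',S_2)\lesssim\tilde h(Y_2'|Q)\le nP_2'.$$
Adding the bounds on $\tilde h(Y_1')$ and $\tilde h(S_2)$ gives (2).

### Bounds (3)–(7)

Suppose first that $X_1,X_2$ are independent. Put $s_i=\tilde h(S_i)$ and $j=3-i$. Expanding $I(X_i;Y_i)$, $I(X_i;Y_i,S_i)$ and $I(X_i;Y_i,S_i|X_j)$ bounds these quantities, and so bounds $I(X_i;Y_i)$, by
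$$\mathsf a_i=nN_i-s_j,\qquad \mathsf b_i=nE_i+s_i-s_j,\qquad \mathsf c_i=nP_i+s_i,$$
respectively. By concavity, the same holds conditionally on any variable that makes the inputs independent and is independent of this hop's noises.

In XZ the inputs are independent. User 2's destination sees a degraded version of $Y_2$, so $nR_2\lesssim\min(\mathsf a_2,\mathsf b_2,\mathsf c_2)$. Message $W_1$ is decodable from $(Y_1,Q)$, where $I(W_1;Q|Y_1)\le n\Gamma'$. It is also decodable from $(Y_1,Y_2)$. Thus
$$nR_1\lesssim\min(\mathsf a_1+n\Gamma',\ \mathsf b_1+n\Gamma',\ \mathsf c_1).$$

In ZX, $X_1$ is a function of $(W_1,Q)$, and $W_1$ is independent of $(W_2,X_2,Q)$. So $(W_1,X_1)$ and $(W_2,X_2)$ are independent given $Q$. Use $s_i=\tilde h(S_i|Q)$. Then $nR_1\lesssim\min(\mathsf a_1,\mathsf b_1,\mathsf c_1)$. Also $I(W_2;Q)\le n\Gamma'$ and $I(W_2;Y_2)\le I(X_2,Q;Y_2)\le n\bar N_2-s_1$. Hence
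$$nR_2\lesssim\min(n\bar N_2-s_1,\ \mathsf b_2+n\Gamma',\ \mathsf c_2+n\Gamma').$$
The first term plays the role of $\mathsf a_2$.

In both networks, the sums
$$\mathsf c_1+\mathsf a_2,\quad \mathsf a_1+\mathsf c_2,\quad \mathsf b_1+\mathsf b_2,\quad \mathsf a_1+\mathsf c_1+\mathsf b_2,\quad \mathsf b_1+\mathsf a_2+\mathsf c_2$$
cancel $s_1,s_2$ and give (3)–(7). So $\mathcal O$ is an outer bound. ∎

## 3. Reduction to single hops

Let $\mathbf u,\mathbf v,\mathbf w$ be independent uniform vectors over $\mathbb F_p$, of rates $u,v,w$. A dimension $k$ corresponds to the rate $(k\log p)/n$. Let $\Phi$ be a prescribed matrix whose rank has rate $\tau\le\min(u,w)$. We consider two tasks.

| | Transmitter 1 has | Transmitter 2 has | Receiver 1 wants | Receiver 2 wants |
|---|---|---|---|---|
| X task | $\mathbf u,\mathbf v$ | $\mathbf w$ | $\mathbf u+\Phi\mathbf w$ | $\mathbf v,\mathbf w$ |
| Z task | $\mathbf u$ | $\mathbf v,\mathbf w$ | $\mathbf u+\Phi\mathbf w,\ \mathbf v$ | $\mathbf w$ |

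A task is *solvable* if, after multiplying the rates by any factor below 1, it can be performed with vanishing error for every large prime $p$. Only the rank of $\Phi$ matters, since the nodes can change bases in $\mathbf u$ and $\mathbf w$.

Suppose each hop can solve its task. Use $\Phi$ in the first hop. In the second, use $-\Phi$ and replace $\mathbf u$ by $\mathbf u+\Phi\mathbf w$. The interference cancels, and pipelining blocks achieves
$$(R_1,R_2)=(u,\,v+w)\ \text{ in ZX},\qquad (R_1,R_2)=(u+v,\,w)\ \text{ in XZ}.\tag{10}$$

An *allocation* consists of nonnegative rates
$$u=u_p+u_c,\qquad v=v_p+v_c,\qquad w=w_p+w_c=w_p'+w_c',\qquad \tau\le\min(w_c,w_c').$$
The subscripts stand for private and common. Write $[x]=\frac12\log\max(1,x)$ and $[x,y]=\max([x],[y])$. We use two systems of upper bounds.

| Row | Quantity | Ideal bound | Working bound |
|---|---|---|---|
| X1 | $u_p$ | $P_1$ | $[\frac a{4(1+d)}]$ |
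| X2 | $u$ | $A$ | $[\frac a8]$ |
| X3 | $w_c$ | $\Gamma$ | $[\frac c8]$ |
| X4 | $u_p+w_c-\tau$ | $E_1$ | $[\frac a{4(1+d)},\frac c8]$ |
| X5 | $u+w_c-\tau$ | $N_1$ | $[\frac a8,\frac c8]$ |
| X6 | $u_c+v$ | $\Delta$ | $[\frac d8]$ |
| X7 | $w_p$ | $P_2$ | $[\frac b{4(1+c)}]$ |
| X8 | $w$ | $B$ | $[\frac b{32}]$ |
| X9 | $u_c+v+w_p$ | $E_2$ | $[\frac d8,\frac b{4(1+c)}]$ |
| X10 | $u_c+v+w$ | $N_2$ | $[\frac d8,\frac b{32}]$ |
| Z1 | $v_p$ | $M_2'-B'$ | $[\frac{c'}{4(1+b')}]$ |
| Z2 | $u$ | $A'$ | $[\frac{a'}8]$ |
| Z3 | $v+w_c'$ | $\Gamma'$ | $[\frac{c'}8]$ |
| Z4 | $u+v_p$ | $D'-B'$ | $[\frac{a'}8,\frac{c'}{4(1+b')}]$ |
| Z5 | $u+v+w_c'-\tau$ | $N_1'$ | $[\frac{a'}8,\frac{c'}8]$ |
| Z6 | $w_p'$ | $P_2'$ | $[\frac{b'}{4(1+c')}]$ |
| Z7 | $v_c+w$ | $B'$ | $[\frac{b'}8]$, waived if $w=0$ |

**Proposition 5.** Let $(R_1,R_2)\in\mathcal P$. Assume also that $R_2\le\max(B',\Gamma')$ in ZX, and $R_1\le\max(A',\Gamma')$ in XZ. Then some allocation satisfies (10) and the ideal bounds.

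**Proposition 6.** If an allocation satisfies the working bounds and $\tau\le u$, then both tasks are solvable.

These are proved in Sections 4 and 5.

### Proof of Theorem 1 from the propositions

Take an allocation satisfying the ideal bounds. Define
$$\begin{gathered}
v^*=(v-1.6)^+,\qquad w^*=(w-2.8)^+,\\
u^*=\min\{(u-2.1)^+,\ (u_p-2.1)^++(u_c+v-1.6)^+-v^*\},\\
\tau^*=\min\{u^*,w^*,(\tau-1.6)^+\}.
\end{gathered}$$
Split $u^*$ so that $u_p^*\le(u_p-2.1)^+$ and $u_c^*+v^*\le(u_c+v-1.6)^+$. Put $v_p^*=(v_p-1.6)^+$, so that $v_c^*\le v_c$. In each hop put $w_c^*=\min\{w^*,(w_c-1.6)^+\}$. Then $\tau^*\le w_c^*$ and $w_p^*\le(w_p-1.2)^+$.

We check the working bounds using
$$C(x)\le[\tfrac xk]+\tfrac12\log(1+k),\qquad C(x+y)\le[\tfrac xk,\tfrac yl]+\tfrac12\log(1+k+l).$$

- *Rows with one argument.* For $k=4,8,32$ the losses are below $1.2,1.6,2.8$. Each quantity is now zero or has dropped by at least the relevant amount. For Z7 this uses $w^*>0$.
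- *Rows X9 and X10.* If either summand, $u_c^*+v^*$ or the $w$-term, is zero, the row follows from X6–X8. Otherwise the quantity has dropped by at least $2.8>\frac12\log41$.
- *Rows X4, X5, Z4 and Z5.* If the $u$-term is zero, the row follows from X3, Z1 or Z3. If $\tau^*=u^*$, rows X4, X5 and Z5 follow from X3 and Z3. If $\tau^*\ne u^*$, then $w_c^*-\tau^*\le w_c-\tau$ in each hop. So in all remaining cases the quantity has dropped by at least $2.1>\frac12\log17$.

Thus Proposition 6 applies. Moreover $u^*\ge u-3.7$, $u^*+v^*\ge u+v-3.7$ and $v^*+w^*\ge v+w-4.4$.

Now let $(R_1,R_2)\in\mathcal O$. In ZX, if $R_2\le5$, decode-and-forward for user 1 alone suffices. Otherwise Proposition 5 applies to $(R_1,R_2-\frac12)$, since $M_2'\le\max(B',\Gamma')+\frac12$. The total loss is at most $(3.7,4.9)$.

In XZ, if $R_1\le5$, serve user 2 alone. Otherwise Proposition 5 applies to $(R_1-1,R_2)$, since $\bar N_1'\le\max(A',\Gamma')+1$. The total loss is at most $(4.7,2.8)$. ∎

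## 4. Proof of Proposition 5

**Step 1: choose $u,v,w$.** In ZX take $w=\min(R_2,B,B')$. In XZ take $u=\min(R_1,A,A')$. Equation (10) fixes the other two rates. Clearly $u\le\min(A,A')$ and $w\le\min(B,B')$. We claim that
$$v\le\min(\Delta,\Gamma'),\qquad u+v\le\min(M_1,N_1'),\qquad v+w\le\min(N_2,M_2').\tag{11}$$
This is immediate if $v=0$. Otherwise one of the following cases holds. In each, we list the inequalities that are not read directly from (8) or (9).

- ZX, $w=B$: $\ v\le N_2-B\le\Delta$, and $u+v\le N_2+P_1-B\le M_1$.
- ZX, $w=B'$: $\ v\le M_2'-B'\le\Gamma'$, and $u+v\le D'-B'\le N_1'$.
- XZ, $u=A$: $\ v\le M_1-A\le\Delta$, and $v+w\le N_2+P_1-A\le N_2$.
- XZ, $u=A'$: $\ v\le N_1'-A'\le\Gamma'$, and $v+w\le D'-A'\le M_2'$.

**Step 2: choose $\tau$.** Let $\tau=\max(0,T_0,\dots,T_4)$, where
$$\begin{gathered}
T_0=\Sigma-N_1'-P_2',\qquad T_1=u+w-N_1-P_2,\qquad T_2=\Sigma-E_1-E_2,\\
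T_3=\Sigma+u-N_1-P_1-E_2,\qquad T_4=\Sigma+w-N_2-P_2-E_1.
\end{gathered}$$
From (2), (3) and (11) we get
$$\begin{aligned}
T_0&\le\min(w,\Gamma), & T_1,T_4&\le w-P_2\le\min(w,\Gamma),\\
T_2,T_3&\le\Sigma-P_1-E_2\le\min(w,\Gamma),\qquad & T_2,T_4&\le\Sigma-N_2\le u.
\end{aligned}$$
In particular $\tau\le\min(w,\Gamma)$.

We next show that $\tau+v\le\Gamma'$. For $T_0$, add $u+v\le N_1'$ and $v+w\le\Gamma'+P_2'$. For $T_1$, use (4). If $v=0$, then (5)–(7) handle $T_2,T_3,T_4$. Suppose now that $v>0$.

In ZX, (7) handles $T_4$. If $w=B'$, then $R_2>B'$, so $R_2\le\Gamma'$ and $T_i+v\le w+v\le\Gamma'$. If $w=B$, use $N_2+P_2\le E_2+B$. This gives $T_2\le T_4$, and with (3) and (4) it gives
$$T_3+v=2\Sigma-B-N_1-P_1-E_2\le\Gamma'.$$

In XZ, (6) handles $T_3$. If $u=A'$, then $R_1\le\Gamma'$, so $T_i+v\le u+v\le\Gamma'$ for $i=2,4$. If $u=A$, use $N_1+P_1\le E_1+A$. This gives $T_2\le T_3$, and with (3) and (4) it gives
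$$T_4+v=2\Sigma-A-N_2-P_2-E_1\le\Gamma'.$$

**Step 3: split the rates for the Z hop.** Take $v_p=(v+w-B')^+$ and $w_c'=\max(\tau,w-P_2')$. Rows Z1–Z7 follow directly from (1), (11) and $T_0\le\tau\le\Gamma'-v$.

**Step 4: split the rates for the X hop.** Rows X2 and X8 already hold. The other rows, together with $\tau\le w_c$, require
$$u_p\in[L_1,U_1],\qquad w_p\in[L_2,U_2],\qquad u_p-w_p\in[u+v-E_2,\ E_1+\tau-w].$$
Here the brackets denote intervals, and
$$\begin{aligned}
L_1&=\max(0,\ u+v-\Delta,\ \Sigma-N_2),& U_1&=\min(u,P_1),\\
L_2&=\max(0,\ w-\Gamma,\ u+w-\tau-N_1),& U_2&=\min(w-\tau,P_2).
\end{aligned}$$
The first interval is nonempty by (3) and (11). The second is nonempty because $T_1\le\tau\le\min(w,\Gamma)$, $u\le N_1$ and $w\le\Gamma+P_2$. The third is nonempty because $\tau\ge T_2$. Two compatibility conditions remain.

The first is $L_1-U_2\le E_1+\tau-w$. If $U_2=w-\tau$, it follows from $L_1\le P_1\le E_1$. If $U_2=P_2$, the three terms of $L_1$ are handled, respectively, by $w\le P_2+E_1$; by $\tau\ge T_2$ and $E_2\le\Delta+P_2$; and by $\tau\ge T_4$.

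The second is $L_2+u+v-E_2\le U_1$. For the first two terms of $L_2$, the left side is at most $L_1$, since $\Delta\le E_2$ and $N_2\le E_2+\Gamma$. For the third term, it is at most $u$ because $\tau\ge T_2$, and at most $P_1$ because $\tau\ge T_3$. ∎

## 5. Proof of Proposition 6

We construct random codes with vanishing average error, and then fix one realization. Since the rates may be scaled down, every working bound with a nonzero left side has slack. We therefore suppress rounding and arbitrarily small rate losses.

### 5.1 Sum codes

The following rate is standard in compute-and-forward [9]. We prove the form we need by linear hashing, in the style of [10, 11].

**Lemma 7.** Let $0<r<\frac12\log(\frac12+q/N)$. For every large prime $p$ there are random codebooks $x_1,x_2:\mathbb F_p^k\to\mathbb R^n$ of rate $r$ with the following properties, for independent uniform labels $t_1,t_2$.

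1. The pair $(x_1(t_1),x_2(t_2))$ is within $o(1)$ in total variation of two independent i.i.d. sequences. Their entries are bounded, with mean zero and variance at most $q$.
2. Let $\xi$ be any independent i.i.d. noise of variance at most $N$. From $x_1(t_1)+x_2(t_2)+\xi$ one can decode both $x_1(t_1)+x_2(t_2)$ and $t_1+t_2$, with vanishing error.

*Proof.* Truncate and round a Gaussian to obtain a finitely supported, centred variable $X\in\eta\mathbb Z$ of variance at most $q$. For small $\eta$, we can make $H(X)+\log\eta$ arbitrarily close to $\frac12\log2\pi eq$.

Let $T$ be the sum of two independent copies of $X$. Add to $T$ an independent variable uniform on $[-\eta/2,\eta/2]$ and use linear estimation. This gives
$$H(T\mid T+\xi)\le\mu:=\tfrac12\log 2\pi e\Big(\frac{2qN}{2q+N}+\frac{\eta^2}{12}\Big)-\log\eta.$$
Hence we may assume $\mu+r<H(X)$. Take $p$ large enough that reduction of $T/\eta$ modulo $p$ is injective. Matrices below act on these reductions.

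Draw uniform matrices $J$ and $L$ over $\mathbb F_p$. The number of rows of $J$ has rate slightly above $\mu$, and that of $L$ has rate $r$, with total below $H(X)$. Draw uniform syndromes $\sigma_1,\sigma_2$. Sample $x_i(t)$ from the i.i.d. law of $X$ conditioned on $Jx=\sigma_i$ and $Lx=t$, using zero if this is impossible.

By the leftover hash lemma, this experiment is within $o(1)$ of the one in which $x_1,x_2$ are independent i.i.d. sequences, independent of $J,L$, with $\sigma_i=Jx_i$ and $t_i=Lx_i$. This proves part 1. In the latter experiment, Slepian–Wolf decoding recovers $x_1+x_2$ from the observation and $J(x_1+x_2)=\sigma_1+\sigma_2$. Applying $L$ gives $t_1+t_2$. ∎

### 5.2 Layers

For each hop we will specify three numbers. List the distinct ones exceeding 1 as $\theta_1<\theta_2<\cdots$, and put $\theta_0=1$.

Layer $j$ uses an independent code from Lemma 7 with $q=\theta_j-\theta_{j-1}$ and $N=2\theta_{j-1}$. Its rate is $[\theta_j/(2\theta_{j-1})]$. A layer of rate zero is silent. Let $\mathcal V(\theta)$ be the direct sum of the label spaces of the layers with $\theta_j\le\theta$. These spaces are nested, and $\mathcal V(\theta_j)$ has rate at least $[\theta_j/2^j]$.

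Consider a transmitter with power gain $\theta$ to receiver 1, and put $\hat\theta=\max(1,\theta)$. It selects a label in $\mathcal V(\theta)$ and a Gaussian codeword $F\sim\mathcal N(0,\frac12I)$, called its *fill*. It sends
$$\pm\hat\theta^{-1/2}\big(F+\text{the sum of its layer codewords}\big),$$
with the sign of its gain to receiver 1. The power constraint holds with probability $1-o(1)$; if it fails, the transmitter sends zero.

Suppose the two labels $t_1,t_2$ are independent and uniform. Then **receiver 1 can decode $t_1+t_2$**. Indeed, it adds a known dummy codeword to each layer used by only one transmitter, and decodes the layers from the top down. The noise below layer $j$ has variance at most $2+2(\theta_{j-1}-1)=2\theta_{j-1}$, as Lemma 7 requires.

For receiver 2 we need to know that these codewords rarely fall in a given ball.

**Lemma 8.** Let $X$ be the sum of one transmitter's codewords in layers $m+1,\dots,m'$, possibly none, with a uniform label of total rate $r$. Consider either of the following signals:

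1. $X+F$, with $m=0$ and exponent $e=r+\frac12\log\frac1{2\sigma^2}$;
2. $X$, with exponent $e=r-C\big(\frac{\sigma^2}{2\theta_m}\big)$.

There is a set of *good* labels, or label–fill pairs, of probability $1-o(1)$, determined by the layer codebooks. Given those codebooks, for every $y$,
$$\Pr(\text{good},\ \|\text{signal}-y\|^2\le n\sigma^2)\le2^{-ne+o(n)}.$$

*Proof.* In case 1 put $\xi=F$ and $\nu=\frac12$. In case 2 let $\xi\sim\mathcal N(0,\nu I)$ be independent, with $\nu=2\theta_m$. Successive decoding with dummy codewords recovers the label from $X+\xi$.

Let $\mathcal G$ be the event that the maximum-likelihood decoder is correct and $\|\xi\|^2\ge n\nu-n^{2/3}$. It has probability $1-o(1)$. Decoding regions are disjoint, so the law of $X+\xi$ restricted to $\mathcal G$ has density at most $2^{-nr+o(n)}(2\pi e\nu)^{-n/2}$. A ball of squared radius $n\sigma^2$ has volume at most $(2\pi e\sigma^2)^{n/2}$. This proves case 1, with $\mathcal G$ as the good event.

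In case 2, call a label good if $\mathcal G$ has conditional probability at least $1/2$. If $\|X-y\|^2\le n\sigma^2$, then $\|X+\xi-y\|^2\le n(\sigma^2+\nu+o(1))$ with probability at least $3/4$. So the probability in the lemma is at most four times the probability that $\mathcal G$ holds and $X+\xi$ lies in this larger ball. Apply the density bound. ∎

### 5.3 The X task

Use the three numbers $\zeta=a/(1+d)$, $a$ and $c$. The spaces $\mathcal V(\zeta),\mathcal V(a),\mathcal V(c)$ have rates at least $[\zeta/4],[a/8],[c/8]$.

**Encoding.** Split $\mathbf w=(\mathbf w_0,\mathbf w_1,\mathbf w_p)$, with rates $\tau$, $w_c-\tau$ and $w_p$. Transmitter 1 encodes a precoded version $\tilde{\mathbf u}=(\tilde{\mathbf u}_p,\tilde{\mathbf u}_c)$ of $\mathbf u$, defined below. The labels are
$$t_1=G_u\tilde{\mathbf u}+G_v\mathbf v+e_1,\qquad t_2=G_0\mathbf w_0+G_1\mathbf w_1+e_2.$$
All columns and both shifts $e_i$ are independent and uniform on the following spaces:

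- $\mathcal V(\zeta)$ for the columns multiplying $\tilde{\mathbf u}_p$;
- $\mathcal V(a)$ for transmitter 1's other columns and for $e_1$;
- $\mathcal V(c)$ for transmitter 2's columns and for $e_2$.

Transmitter 1 has an independent fill for each value of $\mathbf m=(\tilde{\mathbf u}_c,\mathbf v)$. Transmitter 2 has one for each value of $\mathbf w$.

**Receiver 1.** The block matrices $(G_u\ G_1)$ and $(G_0\ G_1)$ are injective with probability $1-o(1)$. To see this, expose the columns of either matrix from the smallest space to the largest. By X1–X5, the number of columns exposed so far is always $\Omega(n)$ below the dimension of the current space. So each column lies in the span of the earlier ones with probability $p^{-\Omega(n)}$.

Work modulo $\operatorname{im}G_1$. Since $\tau\le u$, we can extend $\operatorname{im}G_0$ to a subspace of the same dimension as $\operatorname{im}G_u$. Two subspaces of equal dimension have a common complement. Projecting along it gives a linear map $\Pi$ with
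$$\Pi G_u=I,\qquad\Pi G_1=0,\qquad\Pi G_0\text{ injective}.$$
Set $\tilde{\mathbf u}=\mathbf u-\Pi G_v\mathbf v$. Receiver 1 then obtains
$$\Pi(t_1+t_2-e_1-e_2)=\mathbf u+\Pi G_0\mathbf w_0.$$
The interference term has exactly the prescribed rank, so a change of bases gives the prescribed $\Phi$.

For each code, the precoding and the changes of bases are bijections of the message set. (Use the identity if injectivity fails.) The encoded messages are therefore uniform and independent of the code.

**Receiver 2.** Define the *visible* part of transmitter 1's signal, and a number $s$, as follows.

- If $\zeta>1$, the visible part consists of the layers above $\zeta$. The rest reaches receiver 2 with power less than 1 and is treated as noise. Put $s=2$.
- If $\zeta\le1$, then $u_p=0$ and the whole signal is visible. Take $s$ slightly above 1.

In both cases the visible part depends only on $\mathbf m$ and has at most two layers. All of transmitter 2's signal is visible.

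Receiver 2 looks for the unique $(\mathbf m,\mathbf w)$ whose visible codewords are good and whose noiseless output is within squared distance $ns$ of $Y_2$. The true pair passes this test with probability $1-o(1)$.

Condition on the layer codebooks. Because of the random matrices and shifts, the visible codeword of a wrong $\mathbf m$ is a fresh sample, independent of $Y_2$ and transmitter 2's code jointly. Apply Lemma 8 with $\sigma^2=s\hat a/d$. The exponent is at least
$$\tfrac12\log\frac{a/(4\zeta)}{1+a/(d\zeta)}\ge\tfrac12\log\frac d8\quad(\zeta>1),\qquad \tfrac12\log\Big(\frac{\hat a}4\cdot\frac d{2\hat a}\Big)=\tfrac12\log\frac d8\quad(\zeta\le1).$$

The same reasoning applies to transmitter 2, with $\sigma^2\le2\hat c/b$. If $(\mathbf w_0,\mathbf w_1)$ is wrong, both label and fill are fresh, and the exponent is at least $\frac12\log(\frac{\hat c}8\cdot\frac b{4\hat c})=\frac12\log\frac b{32}$. If only $\mathbf w_p$ is wrong, the fill is fresh. Lemma 8 with no layers then gives the exponent $\frac12\log\frac b{4\hat c}\ge\frac12\log\frac b{4(1+c)}$.

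The exponent 0 is always valid, which also covers zero gains. When both transmitters' messages are wrong, we may condition on either codeword and use the larger exponent. The five types of wrong pair thus give exactly rows X6–X10, and the union bound tends to zero.

### 5.4 The Z task

Use the three numbers $\zeta'=c'/(1+b')$, $c'$ and $a'$. Split $\mathbf w$ with rates $\tau$, $w_c'-\tau$ and $w_p'$. The labels are
$$t_1=G_u\mathbf u+e_1,\qquad t_2=G_v\tilde{\mathbf v}+G_0\mathbf w_0+G_1\mathbf w_1+e_2.$$
The columns multiplying $\tilde{\mathbf v}_p$ are uniform on $\mathcal V(\zeta')$. All other columns and shifts are uniform on their transmitter's space, $\mathcal V(a')$ or $\mathcal V(c')$. The fills are indexed by $\mathbf u$ and by $(\tilde{\mathbf v}_c,\mathbf w)$.

By Z1–Z5, the matrices $(G_u\ G_v\ G_1)$ and $(G_0\ G_v\ G_1)$ are injective with probability $1-o(1)$. Construct $\Pi$ as before, now annihilating both $G_v$ and $G_1$. Also choose $\Pi'$ with $\Pi'G_v=I$ and $\Pi'(G_u\ G_1)=0$. Transmitter 2 sets $\tilde{\mathbf v}=\mathbf v-\Pi'G_0\mathbf w_0$. Applying $\Pi$ and $\Pi'$, receiver 1 obtains $\mathbf u+\Pi G_0\mathbf w_0$ and $\mathbf v$.

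If $w=0$, receiver 2 has nothing to do. Otherwise it decodes $(\tilde{\mathbf v}_c,\mathbf w)$ by the same distance test, hearing only transmitter 2. The calculation for a wrong $\mathbf m$, with $(a,d)$ replaced by $(c',b')$, gives Z7. If $\zeta'>1$, then Z6 forces $w_p'=0$. If $\zeta'\le1$, the fill is visible, and Z6 controls the event that only $\mathbf w_p$ is wrong. ∎

## 6. Proof of Theorem 2

In the next two lemmas the hop has parameters $a,b,c$ and $d=0$.

**Lemma 9.** The Z task with $\tau=0$ is solvable if $u\le C(a/2)$ and the quantities
$$w,\quad v,\quad u+v,\quad v+w,\quad u+v+w$$
are at most $(x-\frac12)^+$ for $x=B,\ \Gamma,\ N_1,\ M_2,\ N_1+P_2$, respectively.

*Proof.* Use Gaussian superposition codes.

Suppose $b\ge c$. Give power $1/(1+c)$ to a part of $\mathbf w$ of rate $w_p=\min(w,P_2)$. Receiver 1 treats this part as noise, so its total noise is at most 2. It can decode the rest because
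$$u\le C(a/2),\qquad v+w-w_p\le(\Gamma-\tfrac12)^+,\qquad u+v+w-w_p\le(N_1-\tfrac12)^+.$$
Receiver 2 is stronger and decodes both of transmitter 2's layers.

Suppose $b<c$. Give power $1/(1+b)$ to a part of $\mathbf v$ of rate $v_p=(v+w-(B-\frac12)^+)^+$. Receiver 2 treats this part as noise and decodes the rest. Receiver 1 decodes everything jointly, which requires
$$u\le A,\quad v_p\le M_2-B,\quad u+v_p\le D-B,\quad v+w\le\Gamma,\quad u+v+w\le N_1.$$
These follow from the hypotheses, $N_1+P_2\le D$ and $P_2\le\frac12$. ∎

**The ZS network.** Let $(R_1,R_2)\in\mathcal O$. If $R_2\le1$, serve user 1 alone. Otherwise put
$$u=(R_1-\tfrac12)^+,\qquad w=\min\{R_2-1,\ C(b/2),\ (B'-\tfrac12)^+\},\qquad v=R_2-1-w.$$
Apply Lemma 9 to the first hop. Apply it to the second hop with the users exchanged, that is, with $(a,b,c,u,w)$ replaced by $(b,a,d,w,u)$.

The conditions on $u$, $w$, $v+w$ and $u+v+w$ follow from (2), (3), (8) and $\bar N_2\le N_2+\frac12$. If $v=0$, the other conditions are immediate. If $v>0$, it suffices to show
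$$v\le\min(\Gamma',\Delta)-\tfrac12,\qquad u+v\le\min(N_1',M_1)-\tfrac12.$$
If $w=(B'-\frac12)^+$, these follow from (1) and (8), as in Step 1 of Section 4. If $w=C(b/2)\ge B-\frac12$, the primed bounds follow from (8). The unprimed bounds follow from $R_2\le\bar N_2$, (3) and $\bar N_2-C(b/2)\le\Delta+\frac12$. The last inequality is $1+(\sqrt b+\sqrt d)^2\le(2+b)(1+d)$. This proves the gap $(1/2,1)$.

**Lemma 10.** The Z task with $v=0$ is solvable if
$$0<u\le A-1,\quad 0<w\le B-1,\quad \tau\le\min\{u,w,(\Gamma-1)^+\},\quad u+w-\tau\le N_1+P_2-1.$$

*Proof.* Lemma 9 covers $\tau=0$, so let $\tau>0$. Then $a,b,c>3$. We use three layers, with powers measured at receiver 1 and parameters $N,\tau_0$ chosen below.

- At the bottom, one transmitter sends a Gaussian codeword of power $N-1$.
- In the middle, both use a sum code of rate $\tau_0$ and power $q=N(4^{\tau_0}-\frac12)$.
- At the top, both use their remaining power for Gaussian codewords, of rates $u_1$ and $w_1$.

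The noise below the top layer has variance at most $N+2q=2N4^{\tau_0}$. Put $\kappa=\frac12\log2N$. Since Gaussian noise is the worst case, receiver 1 decodes the top layer, and then the middle sum, if
$$u_1+\tau_0\le A-\kappa,\qquad w_1+\tau_0\le\Gamma-\kappa,\qquad u_1+w_1+\tau_0\le N_1-\kappa.\tag{12}$$

*Case $b\ge c$.* Take $N=2$ and $\tau_0=\tau$. Transmitter 2 sends the bottom codeword, at rate $\min(w-\tau,P_2)$. Then $u_1+\tau=u$ and $w_1+\tau=\max(\tau,w-P_2)$, so (12) holds. The powers are available because $q\le(\min(a,c)-1)/2$. Receiver 2 has noise $c/b\le1$ on this scale, so it decodes all three layers.

*Case $b<c$.* If $u+w\le N_1-\frac12$, ordinary Gaussian codes let receiver 1 decode both messages and receiver 2 decode $\mathbf w$. Otherwise take $N=c/b$ and $\tau_0=u+w-N_1+\frac12$. Since $P_2\le\frac12$, we have $0<\tau_0\le\tau$. Moreover,
$$N4^{\tau_0}\le\frac{c(1+a)(1+b)}{8b(1+a+c)}\le\frac{\min(c,1+a)}6.$$
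Hence $q\le c$, $q+N-1\le a$ and $\tau_0\le A-\kappa$.

Transmitter 1 sends the bottom codeword, at rate $\min(u-\tau_0,\frac12\log N)$. Then
$$u_1+\tau_0=\max(\tau_0,u-\tfrac12\log N),\quad w_1+\tau_0=w\le\tfrac12\log\tfrac b2\le\Gamma-\kappa,\quad u_1+w=\max(w,N_1-\kappa).$$
So (12) holds, and receiver 1 decodes the bottom codeword last. Receiver 2 has noise exactly $N$ on this scale, so it decodes transmitter 2's two layers. Finally, receiver 1 knows $w-\tau_0$ of the rate of $\mathbf w$ outright. It adds some of these coordinates to interference-free coordinates of $\mathbf u$, raising the rank from $\tau_0$ to $\tau$. ∎

**The ZZ network.** Let $(R_1,R_2)\in\mathcal O$. If either rate is at most 1, serve the other user alone. Otherwise put $u=R_1-1$, $v=0$, $w=R_2-1$ and
$$\tau=\max\{0,\ \Sigma-1-N_1-P_2,\ \Sigma-1-N_1'-P_2'\}.$$
By the individual rate bounds, each of the last two terms is at most $u$, at most $w$, and at most its own hop's $\Gamma-1$. By (2) and (4), it is also at most the other hop's $\Gamma-1$. Lemma 10 therefore applies to both hops. ∎

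## 7. The fully connected network

The argument is in the spirit of Etkin and Ordentlich's result for one-hop channels with at least three users [12]. We use three known inequalities [13, 14]. They hold for independent, discrete, finite-entropy variables $X,Y,Z$ in an abelian group, where $Y'$ is an independent copy of $Y$:
$$\begin{aligned}
H(X-Y)&\le3H(X+Y)-H(X)-H(Y), &&(13)\\
H(Y-Y')&\le2H(X+Y)-H(X), &&(14)\\
H(X+Y+Z)+H(X)&\le H(X+Y)+H(X+Z). &&(15)
\end{aligned}$$
We also use submodularity in the following form: if each of $X$ and $Y$ determines $Z$, then $H(Z)+H(X,Y)\le H(X)+H(Y)$.

### Proof of Theorem 3

Let $\rho_1,\rho_2$ be the cross-ratios. Rescale inputs and outputs so that hop $k$ has matrix $\begin{pmatrix}1&1\\1&\rho_k\end{pmatrix}$. Input powers are then $O(t^2)$, and noise variances are fixed.

Suppose the theorem fails. Each user's rate is at most $\log t+O(1)$. So there is a sequence of codes with $t\to\infty$, vanishing error, and $(1-o(1))\Lambda$ bits per message, where $\Lambda=n\log t$. In this section $\approx$ and $\lesssim$ hide $o(\Lambda)$. Put $W=(W_1,W_2)$.

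**Step 1: discretize.** We use two maximum-entropy facts about a random vector $s$ whose coordinates lie in a fixed grid $k^{-1}\mathbb Z$.

- If $\mathbb E\|s\|^2=O(nt^2)$, then $H(s)\lesssim\Lambda$. If $\mathbb E\|s\|^2=O(n)$, then $H(s)=O(n)$.
- If $Y=X+Z$ is a received signal and $\mathbb E\|Y-s\|^2=O(n)$, then $I(W;Y|s)\le h(Y-s)-h(Z)+H(s|X)=O(n)$.

Let $x_i$ and $y_i$ be the coordinatewise integer parts of source $i$'s input and destination $i$'s output. Apply the two facts and Fano's inequality to each destination. Apply them also to the pair of relay observations, with $s=(x_1+x_2,x_1+\rho_1x_2)$. This gives
$$H(y_i)\approx\Lambda,\qquad H(y_i|W_i)\approx0,\qquad H(x_i)\approx\Lambda,\qquad H(x_1,x_2)\approx2\Lambda.$$

Let $Y$ be relay 1's observation. The vector $r=\rho_2y_1-y_2$ equals $\rho_2-1$ times relay 1's transmitted signal, up to an error of mean square $O(n)$. So $H(r|Y)=O(n)$, and
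$$H(r|x_1+x_2)\le H(r|W)+I(W;Y|x_1+x_2)+H(r|Y)\approx0.$$
Relay 2 similarly gives $H(y_1-y_2|x_1+\rho_1x_2)\approx0$.

Put $U=(x_1,y_1)$, $V=(x_2,-y_2/\rho_2)$ and $T(x,y)=(\rho_1x,\rho_2y)$. We have shown that
$$H(U)\approx H(V)\approx\Lambda,\qquad I(U;V)\approx0,\qquad H(U+V)\lesssim\Lambda,\qquad H(U+TV)\lesssim\Lambda.$$

**Step 2: obtain exact independence.** We use the coupling from Tao's entropic Balog–Szemerédi–Gowers argument [13]. Form a Markov chain $U_*,V_0,U_0,V_*$ in which each adjacent pair is distributed as $(U,V)$. Its entropy is $\approx4\Lambda$. For $M\in\{I,T\}$,
$$U_*+MV_*=(U_*+MV_0)-(U_0+MV_0)+(U_0+MV_*).$$
The left side is determined by $(U_*,V_*)$, and also by the three sums on the right. Together these determine the whole chain. Submodularity gives
$$H(U_*+MV_*)\lesssim2\Lambda+3\Lambda-4\Lambda=\Lambda.$$

Let $\Omega=(U_0,V_0)$, and write $H_\Omega$ for entropy conditional on $\Omega$. Given $\Omega$, the variables $U_*$ and $V_*$ are independent. Each has mutual information $\approx0$ with $\Omega$. Hence each of them, and each of their two coordinate blocks, has conditional entropy $\approx\Lambda$.

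**Step 3: close under sums.** Call a linear map $M$ *small* if $H_\Omega(U_*+MV_*)\lesssim\Lambda$. The maps $I$ and $T$ are small. By (13), applied conditionally, so is $-I$.

Let $M,M'$ be small, and let $V_*'$ be a conditionally independent copy of $V_*$. The variable $U_*+(M+M')V_*$ is determined by each of
$$(U_*,V_*)\qquad\text{and}\qquad(U_*+MV_*+M'V_*',\ V_*-V_*').$$
These two pairs together determine $(U_*,V_*,V_*')$. By submodularity, followed by (15) and (14),
$$H_\Omega(U_*+(M+M')V_*)\le H_\Omega(U_*+MV_*+M'V_*')+H_\Omega(V_*-V_*')-H_\Omega(V_*)\lesssim\Lambda.$$
Thus sums of small maps are small.

Write $\rho_1=k/l$ with integers $k$ and $l>0$. Then $lT-kI$ is small. But this map sends $(x,y)$ to $(0,l(\rho_2-\rho_1)y)$, and $\rho_2\ne\rho_1$. So $H_\Omega(U_*+(lT-kI)V_*)$ is at least the conditional entropy of the first block of $U_*$ plus that of the second block of $V_*$. This sum is $\approx2\Lambda$, a contradiction. ∎

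### Proof of Corollary 4

Let $\mathcal U$ be the set of positive gain vectors at which the top-degree homogeneous part of every polynomial involved is nonzero. It is open and has full measure in the positive orthant. For $g\in\mathcal U$, each $f_k(tg)/\log t$ tends to a limit independent of $g$.

By linear programming duality, the largest value of $R_1+R_2$ allowed by the system is a minimum of finitely many fixed linear forms in the $f_k$. A constant gap would therefore make $\lim C_\Sigma(t)/\log t$ constant on $\mathcal U$. This limit equals 2 for almost all real gains [4, 5], so the constant would be 2. But $\mathcal U$ contains rational gain vectors with distinct cross-ratios, contradicting Theorem 3. ∎

## References

1. S. Mohajer, S. N. Diggavi, C. Fragouli, D. N. C. Tse, *Approximate capacity of Gaussian interference-relay networks with weak cross links*, arXiv:1005.0404. Journal version: IEEE Trans. Inf. Theory 57 (2011).
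2. I.-H. Wang, D. N. C. Tse, *Interference mitigation through limited transmitter cooperation* (arXiv:1004.5421) and *Interference mitigation through limited receiver cooperation*, IEEE Trans. Inf. Theory 57 (2011).
3. I. Shomorony, A. S. Avestimehr, *Two-unicast wireless networks: characterizing the degrees-of-freedom*, arXiv:1102.2498.
4. T. Gou, S. A. Jafar, S.-W. Jeon, S.-Y. Chung, *Aligned interference neutralization and the degrees of freedom of the 2×2×2 interference channel*, arXiv:1012.2350.
5. I. Shomorony, A. S. Avestimehr, *Degrees of freedom of two-hop wireless networks: "Everyone gets the entire cake"*, arXiv:1210.2143.
6. I. Issa, S. L. Fong, A. S. Avestimehr, *Two-hop interference channels: impact of linear schemes*, arXiv:1309.0898.
7. T. S. Han, K. Kobayashi, *A new achievable rate region for the interference channel*, IEEE Trans. Inf. Theory 27 (1981).
8. R. Etkin, D. Tse, H. Wang, *Gaussian interference channel capacity to within one bit*, IEEE Trans. Inf. Theory 54 (2008).
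9. B. Nazer, M. Gastpar, *Compute-and-forward: harnessing interference through structured codes*, IEEE Trans. Inf. Theory 57 (2011).
10. S. H. Lim, C. Feng, A. Pastore, B. Nazer, M. Gastpar, *A joint typicality approach to compute–forward*, IEEE Trans. Inf. Theory 64 (2018).
11. M. H. Yassaee, M. R. Aref, A. Gohari, *Achievability proof via output statistics of random binning*, IEEE Trans. Inf. Theory 60 (2014).
12. R. Etkin, E. Ordentlich, *On the degrees-of-freedom of the K-user Gaussian interference channel*, arXiv:0901.1695.
13. T. Tao, *Sumset and inverse sumset theory for Shannon entropy*, Combin. Probab. Comput. 19 (2010).
14. V. A. Kaimanovich, A. M. Vershik, *Random walks on discrete groups: boundary and entropy*, Ann. Probab. 11 (1983).
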